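\documentclass[runningheads]{llncs}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\begin{document}

\title{Embedding 1-Planar Graphs in Seven Pages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
A graph is 1-planar if it can be drawn in the plane so that no edge is
crossed twice. Some 1-planar graphs need four pages in a book embedding,
and ten pages were known to suffice. We prove that seven pages suffice.
The vertex ordering is built recursively from Tutte cycles of the uncrossed
edges, and it can be computed from a 1-planar drawing in polynomial time.
\end{abstract}

\section{Introduction} \label{sec:intro}

Fix a linear ordering of the vertices of a graph. An edge $xy$ \emph{spans}
the vertices that lie strictly between $x$ and $y$, and two edges
\emph{twist} if each of them spans an end of the other. A \emph{$k$-page
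book embedding} is such an ordering together with a distribution of the
edges over $k$ \emph{pages} so that no page contains two twisting edges.
The least possible $k$ is the \emph{book thickness}, or stack number, of
the graph.

For planar graphs the picture is complete. Two pages suffice exactly for
the subgraphs of Hamiltonian planar graphs \cite{bk}. Buss and Shor
\cite{bs} embedded all planar graphs in nine pages, Heath \cite{heath} in
seven, and Yannakakis \cite{y89} in four, which is optimal
\cite{bkkpru,y20}.

For 1-planar graphs, the first constant bound was 39, due to Bekos et
al.~\cite{bbkr}. Alam et al.~\cite{abk} proposed a 16-page algorithm, in
which gaps are reported in \cite{b23}. Other bounds come from work on
graphs with small faces \cite{bdggmr} and on map graphs \cite{b20}, the
latter giving eleven pages. The best bound we know of is ten, proved by
Brandenburg \cite{b23} with a linear time algorithm. Four pages are
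necessary for every 1-planar graph with $n$ vertices and $4n-8$ edges, and
they suffice if the uncrossed edges contain a Hamiltonian cycle
\cite{abk,b23}.

\medskip
\noindent\textbf{Our contribution.}
We show that every 1-planar graph has a 7-page book embedding. This halves
the gap between the known bounds, but it does not close it.

The earlier bounds peel the graph into levels, following Heath and
Yannakakis. We order the vertices along a Tutte cycle of the uncrossed
edges instead. Each part missed by the cycle has at most three attachments.
It is embedded recursively and inserted as an interval next to one of them.
Three pages serve the inside of the cycle and four serve the outside, and
all seven are available again within each interval. The main difficulty is
that crossed edges can leave such a part without passing through an
attachment. Our induction hypothesis controls the positions of their ends.

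Several ingredients are older. Buss and Shor \cite{bs} combine Hamiltonian
cycles with a recursion into separating triangles. Heath \cite{heath}
reserves a page for each corner of a triangle in his embedding of planar
3-trees. Ozeki, Nakamoto and Nozawa \cite{onn} use Tutte paths for book
embeddings of projective-planar graphs. The augmentation in
Lemma~\ref{lem:normal} goes back to Ringel \cite{ringel} and is a variant
of the normalization in \cite{b23}.

Section~\ref{sec:prelim} provides the basic notions.
Section~\ref{sec:polygons} treats one side of a cycle, and
Section~\ref{sec:main} combines the two sides and proves the theorem.
Section~\ref{sec:conclusion} lists open problems.

\section{Preliminaries} \label{sec:prelim}

Our multigraphs have no loops. Two parallel edges form a cycle of length
two. The \emph{attachments} of a subgraph $D$ are the vertices outside $D$
that are adjacent to a vertex of $D$.

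A \emph{skeleton} is a plane multigraph $S$ in which every face is bounded
by a cycle of length two, three or four (a \emph{digon}, \emph{triangle} or
\emph{quadrangle}), and which satisfies the following condition.
\begin{enumerate}
\item[(N)] Opposite vertices of a quadrangle are not adjacent, and they are
not opposite in a second quadrangle.
\end{enumerate}
As its faces are bounded by cycles, $S$ is connected and has no cutvertex.
Let $S^\times$ arise from $S$ by drawing both \emph{diagonals} in every
quadrangle. The edges of $S$ are called \emph{uncrossed}. Faces,
components, blocks and attachments refer to $S$, whereas \emph{neighbors}
refer to $S^\times$. In a book embedding it suffices to embed one edge from
each set of parallel edges.

\begin{definition}
A \emph{patch} is a skeleton whose outer face is a digon or a triangle,
with vertices called \emph{poles}, such that no inner edge joins two poles
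and the other vertices induce a nonempty connected subgraph, the
\emph{core}. If there are three poles and the inner face at the outer edge
$ab$ is a triangle, then its third vertex is the \emph{tip} $x_{ab}$.
\end{definition}

Tips belong to the core. By (N), no diagonal joins two poles.

\begin{lemma} \label{lem:normal}
For every 1-planar graph $G$ there is a patch $S$ such that $G$ is a
subgraph of $S^\times$ and all vertices of $G$ are in the core.
\end{lemma}

\begin{proof}
We may assume that $G$ is simple, has at least two vertices, and is drawn
so that crossing edges have no common end. Enclose each crossing by a
4-cycle of new uncrossed edges that run close to the two crossing edges. If
a new edge has the same ends as a crossed edge, then the latter can be
redrawn along the former. This saves a crossing, and we start again. So
assume that this does not happen.

Delete the crossed edges. Each crossing leaves a quadrangle whose diagonals
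are the two deleted edges. Add edges between different components until the
multigraph is connected. Into each face that does not stem from a crossing,
put a new vertex and join it to every occurrence of a vertex on the
boundary walk. These steps preserve (N), so we obtain a skeleton. It has a
triangle, since no edge lies on two of the quadrangles. Make this triangle
the outer face, surround it by a new triangle, and triangulate the ring
between the two.
\qed
\end{proof}

We use the following consequence of the Three Edge Lemma of Thomas and Yu
\cite{ty} and Sanders \cite{sanders}. The cycle $Z$ is called a \emph{Tutte
cycle}.

\begin{lemma}[\cite{sanders,ty}] \label{lem:tutte}
Let $B$ be a 2-connected plane graph with outer cycle $C$, and prescribe at
most three edges of $C$. Then $B$ has a cycle $Z$ through these edges such
that every component of $B-V(Z)$ has at most three attachments, and at most
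two if it contains a vertex of $C$.
\end{lemma}

By subdividing all edges, the lemma extends to every block of a plane
multigraph that has at least two edges.

\section{Book Embedding of Polygons} \label{sec:polygons}

\subsection{Polygons and Cells}

A \emph{polygon} $\Pi$ of a patch $S$ is a closed disk bounded by a cycle
of $S^\times$ that does not cross itself. The vertices and edges of this
cycle are the \emph{corners} and \emph{sides} of $\Pi$. One side is
distinguished as the \emph{base}, and all other sides must be uncrossed. We
also admit a single edge as a \emph{degenerate} polygon. The vertices in
the interior of $\Pi$ are its \emph{inner vertices}. The polygon is
\emph{thin} if every component of the subgraph induced by them has at most
three attachments.

Cut $\Pi$ along all uncrossed edges between corners, and along a maximal
set of diagonals between corners that cross neither one another nor the
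base. The pieces are the \emph{cells} of $\Pi$. A cell is \emph{filled} if
it contains an inner vertex and \emph{empty} otherwise.

\begin{lemma} \label{lem:cells}
Every cell of a thin polygon has two or three sides. If it has two, then
both are uncrossed. A filled cell is a patch if its sides are regarded as
uncrossed edges, and its core is attached to all of its corners.
\end{lemma}

\begin{proof}
Add to $S$ the diagonals that are sides of cells. Each cell is bounded by a
cycle and is a union of faces of the resulting plane multigraph. An empty
cell is a single face, and by maximality it is not a quadrangle.

In a filled cell, every face has an inner vertex, since otherwise it would
be a cell itself. By maximality, it does not have two opposite corners of
$\Pi$. So its inner vertices form a path, and each of its other vertices is
adjacent to this path. Two faces that share an edge in the interior of the
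cell share an inner vertex. Hence the inner vertices of the cell induce a
connected subgraph that is attached to all corners of the cell. As $\Pi$ is
thin, there are at most three of them. The remaining claims follow from
(N) and the definition of cells.
\qed
\end{proof}

Suppose that a side $e$ of a cell is a diagonal. Then the cell contains
half of a quadrangle at $e$, so it has a tip at $e$ if it is filled. If it
is empty, then $e$ is its only diagonal side, and we call the opposite
corner its tip at $e$. The diagonal that crosses $e$ is called a
\emph{link}. If $e$ separates two cells, the link joins their tips at $e$.
Thus every edge of $S^\times$ in $\Pi$ is a side of a cell, a link, or an
edge that lies in a filled cell and has an end in its core.

Let a patch have poles $u,v,w$. A core vertex $p$ is a \emph{hinge} for $u$
if deleting $p$ from the core leaves a component that is attached to $v$
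and $w$ but not to $u$.

\begin{lemma} \label{lem:hinge}
Suppose that $x_{uv}$ and $x_{uw}$ exist and are hinges for $u$. Then they
are the same vertex $p$. There is a patch $T$ with poles $p,v,w$, bounded
by $vw$ and two more uncrossed edges, such that deleting the core of $T$
leaves a patch in which all three tips equal $p$ and $p$ is not a hinge for
$u$.
\end{lemma}

\begin{proof}
Let $D$ and $D'$ be any components that witness the two hinges. They are
not attached to $u$, so both are components of the core minus
$\{x_{uv},x_{uw}\}$. If $D\neq D'$, contract each of $D$, $D'$ and
$\{u,x_{uv},x_{uw}\}$, and join a new vertex in the outer face to the
poles. This gives a plane drawing of $K_{3,3}$, a contradiction. So $D=D'$.
It follows that $x_{uv}=x_{uw}=p$ and that $D$ is the only witness for $p$.

The triangles at $uv$ and $uw$ contain uncrossed edges $pv$ and $pw$.
Together with $vw$ these bound a thin polygon that contains $D$. Let $T$ be
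the cell with core $D$. Its sides are uncrossed by (N), and deleting $D$
turns it into a triangle.
\qed
\end{proof}

\subsection{Layouts of Patches}

From now on there are seven pages. A \emph{core edge} of a patch $S$ is an
edge of $S^\times$ with both ends in the core, and a \emph{pole edge} joins
the core to a pole. A \emph{layout} of $S$ is an ordering of the core and
an assignment of the core edges and pole edges to pages without a
\emph{conflict}. Here two edges of one page are in conflict if they are
twisting core edges, or if one is a pole edge and the other is a core edge
that spans its end. A vertex is \emph{free} in a page if no core edge of
this page spans it.

Suppose that the core is an interval of a larger ordering. Then a core edge
can twist only with edges that have an end in the core. Moreover, an edge
that leaves the interval at $x$ twists with no core edge of a page in which
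$x$ is free.

\begin{definition} \label{def:good}
Let $\alpha,\sigma,\beta,\gamma,\lambda$ be distinct pages. A layout of a
patch with poles $(u,v,w)$ is \emph{good} if the following hold, as far as
the tips exist.
\begin{enumerate}
\item[(L1)] The pole edges at $u$ are in $\alpha$ or $\sigma$, those at $v$
are in $\gamma$, and those at $w$ are in $\beta$.
\item[(L2)] The tip $x_{vw}$ is the first neighbor of $v$.
\item[(L3)] The tips $x_{uw}$ and $x_{uv}$ are free in $\beta$, $\gamma$
and $\lambda$, and $x_{uw}\leq x_{uv}$.
\item[(L4)] No neighbor of $w$ follows $x_{uv}$. No neighbor of $v$
precedes $x_{uw}$, unless $x_{uw}$ is a hinge for $u$.
\end{enumerate}
For a patch with two poles $(u,v)$ we require only (L1). A patch is
\emph{good} if it has a good layout for every naming of its poles.
\end{definition}

Pages can be renamed, so we are free to choose the five pages whenever we
use a good layout.

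\subsection{Embedding the Cells}

Let $\Pi$ have corners $a=q_1,\ldots,q_n=b$ in this order and base $ab$. We
shall order its vertices so that $q_1<\cdots<q_n$ and the inner vertices
are partitioned into intervals, called \emph{segments}. Each segment lies
between two consecutive corners $q_i$ and $q_{i+1}$, and $q_i$ is its
\emph{anchor}. An edge is \emph{internal} if both ends are in one segment.
It is an \emph{anchor edge} if it joins a segment to its anchor. All other
edges are \emph{long}.

A \emph{palette} is a sequence $(\alpha,\beta,\gamma)$ or
$(\alpha,\beta,\gamma,\lambda)$ of distinct pages. Its last entry is the
\emph{link page}.

\begin{lemma} \label{lem:polygon}
Let $\Pi$ be a thin polygon with $k$ inner vertices, and suppose that all
patches with at most $k$ core vertices are good. Fix a palette and, for
each corner $q$, a page $\sigma(q)$ outside the palette. Then the edges of
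$S^\times$ in $\Pi$, except those joining $a$ and $b$, have a 7-page book
embedding with an ordering as above and the following properties.
\begin{enumerate}
\item[(P1)] All long edges are in pages of the palette.
\item[(P2)] For each corner $q\neq b$ there is a page $\pi(q)$ of the
palette such that the anchor edges at $q$ are in $\pi(q)$ or $\sigma(q)$,
and no long edge in $\pi(q)$ has an end in a segment anchored at $q$.
\item[(P3)] We have $\pi(a)=\alpha$, and all long edges at $a$ are in
$\alpha$.
\item[(P4)] If $\Pi$ is not degenerate and its base is a diagonal, then the
tip at the base is a corner or lies in a segment anchored at $a$. No edge
in the link page spans it.
\item[(P5)] If the palette has four pages, then all edges at $b$ are in
$\beta$, and no other edge spans $q_{n-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of cells. The degenerate case is trivial.
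Let $t$ be the cell at the base.

Suppose first that $t$ has two sides. Then the base is uncrossed, and the
other side of $t$ is the base of a smaller polygon, which we embed with the
same palette. If $t$ is filled, insert a good layout of $t$ as a segment
right after $a$, with pages $\alpha,\sigma(a)$ for $a$ and $\beta$ for $b$.
The only twists between new and old edges are between new edges at $b$ and
old edges at $a$, and these are in different pages.

Now let $t$ have corners $a,m,b$. Its sides $am$ and $mb$ are the bases of
polygons $\Pi_1$ and $\Pi_2$. If the base of $\Pi_i$ is a diagonal, then
$\Pi_i$ is not degenerate. In that case let $x_i$ be its tip at the base
and $\ell_i$ the link that crosses the base. We embed $\Pi_1$ with palette
$(\alpha,\gamma,\beta)$, and $\Pi_2$ with a palette given below, and we
concatenate the two orderings at $m$. We put $am$ in $\alpha$ and $\ell_1$
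in $\beta$. The link $\ell_2$ goes to the link page of $\Pi_2$. The side
$mb$ goes to $\beta$, except in Case~3.

\medskip\noindent
\emph{Case 1: $t$ is empty.} The palette of $\Pi_2$ is
$(\gamma,\beta,\alpha)$ or $(\gamma,\beta,\lambda,\alpha)$, according to
the size of the given palette. At most one of $\ell_1=x_1b$ and
$\ell_2=ax_2$ exists. The link $\ell_i$ twists only with the base of
$\Pi_i$, which is in another page, and with edges of $\Pi_i$ that span
$x_i$, which are in other pages by (P4). If $ab$ is a diagonal, then
neither link exists and no edge spans the tip $m$.

\medskip
In the remaining cases $t$ is filled, and we insert a segment $I$ right
after $a$. It carries a good layout, possibly reversed, with pages
$\alpha,\sigma(a)$ for $a$, page $\gamma$ for $m$ and page $\beta$ for $b$.
Each link that leaves $I$ will do so at a vertex that is free in the page
of the link, by (L3) or because the vertex has a pole edge in this page.

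Call an edge \emph{outgoing} if it leaves $I$ to the right. All outgoing
edges will be in $\beta$ or $\gamma$, so they may twist with edges at $a$.
An outgoing edge twists with any other edge of $\Pi_1$ or $\Pi_2$ only if
that edge spans its right end. No such edge spans $m$ or $b$, and (P4)
takes care of $x_1$ and $x_2$. The side $mb$ will not share a page with an
outgoing edge that ends between $m$ and $b$. It therefore remains to check
(P4) and the pairs of outgoing edges. Two outgoing edges $xy$ and $x'y'$
with $x<x'$ in $I$ twist exactly if $y<y'$. Hinges below are hinges for $a$
in the patch $t$.

\medskip\noindent
\emph{Case 2: the palette has four pages, or $t$ has no tip $x_{ab}$ that
is a hinge.} Let $I$ be a good layout of $t$ with $(u,v,w)=(a,m,b)$. If the
palette has four pages, take $\lambda$ as the fifth page in
Definition~\ref{def:good}. The palette of $\Pi_2$ is
$(\alpha,\beta,\gamma)$ or $(\alpha,\beta,\lambda,\gamma)$, respectively,
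for three or four pages.

The outgoing edges in $\gamma$ are the edges to $m$ and
$\ell_2=x_{mb}x_2$. They do not twist, since $x_{mb}$ is the first neighbor
of $m$. The outgoing edges in $\beta$ are the edges to $b$ and
$\ell_1=x_{am}x_1$. They do not twist, since no neighbor of $b$ follows
$x_{am}$.

The tip $x_{ab}$ is free in the link page by (L3). With four pages, no
outgoing edge is in $\lambda$. With three pages, all outgoing edges in
$\gamma$ start at neighbors of $m$, and by (L4) none of these precedes
$x_{ab}$. This proves (P4).

\medskip\noindent
\emph{Case 3: the palette has three pages, $x_{ab}$ is a hinge, and $t$ has
no tip $x_{am}$ that is a hinge.} Let $I$ be the reverse of a good layout
of $t$ with $(u,v,w)=(a,b,m)$. By (L2) and (L4), $x_{mb}$ is the last
neighbor of $b$, no neighbor of $b$ follows $x_{am}$, and no neighbor of
$m$ precedes $x_{ab}$. In particular, $x_{mb}\leq x_{am}$.

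The palette of $\Pi_2$ is $(\alpha,\gamma,\beta)$, and $mb$ goes to
$\alpha$. The outgoing edges in $\beta$ are the edges to $b$, the link
$\ell_2$ and the link $\ell_1$. In this order their left ends do not
decrease and their right ends do not increase, so they do not twist. All
outgoing edges in $\gamma$ end at $m$, and (P4) follows as in Case~2.

\medskip\noindent
\emph{Case 4: the palette has three pages, and $x_{ab}$ and $x_{am}$ are
hinges.} Lemma~\ref{lem:hinge} splits $t$ into a patch $T$ with poles
$p,m,b$ and a patch $t'$ whose three tips equal $p$, where $p$ is not a
hinge. Proceed with $t'$ as in Case~2, but leave out $\ell_2$. Right after
$m$, insert a good layout $J$ of $T$ with $(u,v,w)=(m,b,p)$, using pages
$\alpha,\sigma(m)$ for $m$, page $\beta$ for $b$ and page $\gamma$ for $p$.

The edges from $p$ to $J$ are outgoing edges of $I$ in $\gamma$. They do
not twist with those to $m$, since $p$ is the first neighbor of $m$ in $I$.
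The link $\ell_2$ starts at the tip of $T$ at $mb$. By (L3) and (L4), this
tip is free in $\gamma$ and no neighbor of $p$ follows it in $J$. So
$\ell_2$ twists with no edge in $\gamma$ that has an end in $J$. Finally,
an edge of $\Pi_2$ that twists with an edge leaving $J$ is incident to $m$,
and then lies in $\alpha$ or $\sigma(m)$, or it spans the end $x_2$ of
$\ell_2$, and then does not lie in $\gamma$. Property (P4) holds as in
Case~2.

\medskip
In all cases (P1)--(P3) follow from the page assignment. For (P2), note
that if $x_i$ lies in a segment, then this is anchored at the first corner
of $\Pi_i$, and the link page of $\Pi_i$ differs from the first page of its
palette. With four pages only Cases~1 and~2 occur. There all new edges at
$b$ are in $\beta$, and the only other new edge that ends after $m$ is
$\ell_2$. If $\ell_2$ exists, then $\Pi_2$ has at least three corners, and
$x_2\leq q_{n-1}$ by (P4). This proves (P5).
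\qed
\end{proof}

\section{Embedding 1-Planar Graphs} \label{sec:main}

\begin{lemma} \label{lem:good}
Every patch is good.
\end{lemma}

\begin{proof}
We use induction on the number of core vertices. Let $S$ have poles
$(u,v,w)$. We construct a good layout with pages $1$ and $5$ for $u$, page
$2$ for $w$, page $3$ for $v$, and $\lambda=4$. If there are only two
poles, put $w=v$, call the outer edges $uw$ and $uv$, and use page $3$ for
all pole edges at this vertex.

\medskip\noindent
\textbf{Step 1: three edges.}
The pole $u$ has an inner edge. Otherwise the inner face at $u$ would be
bounded by the outer cycle, because of (N), and the core would be empty. By
doubling an edge we may assume that $u$ has at least two inner edges. Let
$H=S-\{v,w\}$. The core is connected, so all edges of $H$ at $u$ lie in one
block $B$. Let $C=(u,c_1,\ldots,c_l)$ be the outer cycle of $B$, directed
so that its first edge lies on the inner face $F_w$ at $uw$ and its last
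edge on the inner face $F_v$ at $uv$.

Every component of $H-V(B)$ has exactly one attachment in $B$, and this is
not $u$. As $S$ has no cutvertex, the component is also attached to $v$ or
$w$, so it lies outside $C$. Regard the region between $C$ and the outer
cycle as a polygon in which the two occurrences of $u$ are different
corners. It is thin, and we cut it into cells. If there are three poles,
then the cell $T$ at $vw$ has corners $w,p,v$ for some
$p\in\{c_1,\ldots,c_l\}$. By Lemma~\ref{lem:cells}, every filled cell other
than $T$ has two uncrossed sides, which join some $c_i$ to $v$ or to $w$.
Such a cell contains every face of $S$ that meets its core.

Consequently $F_w$ has one of three types. For each of them we define a
vertex $y_w$ and an edge $e_w$ of $C$.
\begin{enumerate}[(i)]
\item $F_w$ is the triangle $(w,u,c_1)$. Put $y_w=c_1$ and $e_w=uc_1$.
\item $F_w$ is the quadrangle $(w,u,c_1,c_2)$. Put $y_w=c_2$ and
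$e_w=c_1c_2$.
\item $F_w$ is a quadrangle $(w,u,c_1,x)$ with $x$ in the core of $T$. Then
$p=c_1$, the side $pw$ of $T$ is a diagonal, and $ux$ is the link that
crosses it. Put $y_w=c_1$ and $e_w=uc_1$.
\end{enumerate}
Define the type of $F_v$, the vertex $y_v$ and the edge $e_v$
symmetrically.

Next we define vertices $p_w,p_v$ and an edge $e$ of $C$.
\begin{itemize}
\item If $T$ is empty and is half of a quadrangle $F$, then
$F=(w,c_i,c_{i+1},v)$ for some $i$. Put $p_w=c_i$, $p_v=c_{i+1}$ and
$e=c_ic_{i+1}$.
\item If $T$ is filled or is a face of $S$, put $p_w=p_v=p$, and let $e$ be
an edge of $C$ at $p$.
\item If there are only two poles, put $p_w=p_v=y_w$ and $e=e_w$.
\end{itemize}
By planarity, $y_w,p_w,p_v,y_v$ occur in this order on $c_1,\ldots,c_l$,
where some of them may coincide.

\medskip\noindent
\textbf{Step 2: the polygons.}
Let $Z$ be a Tutte cycle of $B$ through $e_w$, $e$ and $e_v$. It lies in
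the disk bounded by $C$, so we can direct it to visit its common vertices
and edges with $C$ in the same cyclic order as $C$. If $u\in Z$, write
$Z=(u,z_1,\ldots,z_r)$. Otherwise $F_w$ and $F_v$ both have type (ii), and
we write $Z=(z_1,\ldots,z_r)$ with $z_1=c_2$ and $z_r=c_1$.

Apart from $F_w$, $F_v$, and $T$ or $F$, the patch consists of the
following polygons, some of which may be degenerate.
\begin{itemize}
\item $\Pi_0$ is bounded by $Z$.
\item $\Pi_w$ is bounded by the path of $Z$ from $y_w$ to $p_w$, the edge
$wy_w$ in $F_w$, and the side $wp_w$ of $T$ or $F$. The polygon $\Pi_v$ is
symmetric. For two poles, $\Pi_w$ is just the edge $wy_w$ of $F_w$, and
this edge serves as the side $vp_v$ of $\Pi_v$.
\item If $u\in Z$ and $F_w$ has type (ii), then $U_w$ is bounded by the
path of $Z$ from $u$ to $c_1$ and the edge $uc_1$ of $C$. The polygon $U_v$
is symmetric.
\item If $u\notin Z$, then $U$ is bounded by the path of $Z$ from $c_l$ to
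$c_1$ and the two edges of $C$ at $u$.
\end{itemize}

We claim that they are thin. Let $D$ be a component of the inner vertices
of one of them. In $\Pi_0$, $U_w$ and $U_v$, it is a component of $B-V(Z)$.
In $U$ it is either such a component or a part of the component that
contains $u$. In the latter case it is attached at most to $u$ and two
vertices of $Z$. Now let $D$ lie in $\Pi_w$; the case of $\Pi_v$ is
symmetric. If $D$ misses $B$, then it has one attachment on $Z$. Otherwise
$D\cap B$ is a component of $B-V(Z)$ with the same attachments on $Z$ as
$D$. If $D$ is also attached to $w$, then $D\cap B$ contains a vertex of
$C$, so at most two attachments are on $Z$. This proves the claim.

The core vertex $y_w$ is not an inner vertex of any of these polygons or of
$T$. So the induction hypothesis applies to $T$, if it is filled, and it
allows us to use Lemma~\ref{lem:polygon}.

\medskip\noindent
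\textbf{Step 3: ordering and pages.}
If $F_w$ has type (ii) and $F_v$ does not have type (iii), put
$(\kappa,\mu)=(1,4)$. Otherwise put $(\kappa,\mu)=(4,1)$. Embed the
polygons by Lemma~\ref{lem:polygon} as follows, where the base always joins
the first and the last corner.
\[
\begin{array}{c@{\qquad}l@{\qquad}l@{\qquad}l}
\text{polygon} & \text{corners} & \text{palette} & \text{direction}\\
\hline
\Pi_0 & \text{the sequence } Z & (5,6,7) & \text{forward}\\
U_w & u,\ldots,c_1 & (1,2,3) & \text{forward}\\
\Pi_w & p_w,\ldots,y_w,w & (\kappa,2,3,\mu) & \text{reversed}\\
\Pi_v & p_v,\ldots,y_v,v & (\kappa,3,2,\mu) & \text{forward}\\
U_v & u,\ldots,c_l & (1,2,3) & \text{reversed}\\
U & c_l,\ldots,c_1,u & (4,1,2,3) & \text{forward}
\end{array}
\]
We first embed $\Pi_0$, with $\sigma(q)=1$ for all $q$, and add its base to
page $5$. From now on $\pi(q)$ denotes the page given by (P2) for $\Pi_0$,
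and $\pi(z_r)=5$. The other polygons are embedded with $\sigma(q)=\pi(q)$.
The edges of $Z$ keep their pages from $\Pi_0$.

To merge the orderings, start with $u,z_1,\ldots,z_r,u$. Right after each
anchor put its segments from $\Pi_0$, and then its segments from the other
forward polygons. The ordering of a reversed polygon is read from right to
left, and its segments go right before their anchors. Forward polygons use
the first copy of $u$ as an anchor, and $U_v$ uses the last copy. If $T$ is
filled, take a good layout $I$ of $T$ with poles $(p,v,w)$, pages
$\kappa,\pi(p)$ for $p$, page $3$ for $v$, page $2$ for $w$, and
$\lambda=\mu$. Insert $I$ immediately before $p$, and regard it as a
segment anchored at $p$. Dropping both copies of $u$ gives the ordering of
the core.

Two kinds of edges remain.
\begin{itemize}
\item If $T$ is filled, there may be links across $pw$ and $pv$. They go to
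page $\mu$. The first joins the tip $x_{pw}$ of $T$ to the tip at the base
of $\Pi_w$, or to $u$ if $F_w$ has type (iii). The second starts at
$x_{pv}$ and is symmetric. If a link ends at $u$, then $\mu=1$.
\item Every other remaining edge joins a pole to one of
$c_1,y_w,p_w,p_v,y_v,c_l$, which we call the \emph{special} vertices. It
goes to page $1$, $2$ or $3$ if the pole is $u$, $w$ or $v$, respectively.
\end{itemize}

\medskip\noindent
\textbf{Step 4: there is no conflict.}
There is none within one polygon or within $T$. An internal edge can be in
conflict only with an edge that has an end in its segment. Such an edge
belongs to the same polygon, or to $T$ if the segment is $I$, or it is one
of the two links. The links are covered by (P4) and (L3). So we disregard
internal edges from now on. Call an edge \emph{outer} if it does not belong
to $\Pi_0$.

An edge of $\Pi_0$ and an outer edge share a page only if one of them is an
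anchor edge in its page $\sigma(q)$. With the copies of $u$ in place, it
suffices to show that this anchor edge spans no end of the other edge, or
shares an end with it. An anchor edge of $\Pi_0$ spans only vertices in
segments of $\Pi_0$, and no outer edge ends there. An outer anchor edge at
$q$ spans only vertices in segments anchored at $q$. By (P2), every edge of
$\Pi_0$ in page $\pi(q)$ that leaves such a segment ends at $q$.

It remains to compare outer edges. The core vertices of $U_w$, $\Pi_w$,
$\Pi_v$, and $U_v$ or $U$ appear in this order, and only $p_w=p_v$ can be
shared. So a core edge of one of these polygons spans no vertex of another.
Nor does it span a special vertex. Indeed, in each of these polygons a
special vertex can only be the first corner, the last corner, or the corner
$q_{n-1}$ of (P5). This completes the check unless $T$ is filled.

So let $T$ be filled. Apart from the two links, all outer core edges that
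span a vertex of $I$ end at $p$. They are in $\kappa$ or $\pi(p)$, by (P2),
(P3) and (L1). All other edges leaving $I$ are in $2$, $3$ or $\mu$, so
these two groups are not in conflict. Since $x_{pw}\leq x_{pv}$, neither
link spans an end of the other. Together with (P4), this shows that no core
edge in $\mu$ spans an end of a link.

The last possibility is that a link is a core edge and spans the end of an
outer pole edge in $\mu$. Then $\mu=1$ and the pole is $u$. The link spans
only vertices strictly between $y_w$ and $y_v$, vertices of $I$, and
possibly $p$. An outer edge from one of these vertices to $u$ that is not a
link is the diagonal $uy_w$ or $uy_v$ of a face of type (ii). Hence the
vertex is $p$, and the link crosses $pv$. Then $pv$ is a diagonal, which by
(N) excludes that $p=y_v$ with $F_v$ of type (ii). So $p=y_w$ and $F_w$ has
type (ii). Moreover, $F_v$ does not have type (iii), because the link is a
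core edge. But in this case we have chosen $\mu=4$.

\medskip\noindent
\textbf{Step 5: the layout is good.}
Property (L1) follows from (P2), (P3), (P5) and the choice of pages, since
$\pi(u)=5$ if $u\in Z$. Now let there be three poles.

If $x_{vw}$ exists, then $p_w=p_v=p$, and every neighbor of $v$ is in $I$,
equals $p$, or follows $p$. If $T$ is empty, then $x_{vw}=p$. Otherwise
$x_{vw}$ is the tip of $T$ at $vw$, which is the first neighbor of $v$ in
$I$. This proves (L2).

If $x_{uw}$ exists, then $F_w$ has type (i), $x_{uw}=y_w$ and $\mu=1$. The
only core edge in pages $1,\ldots,4$ that can span $y_w$ is the link across
$pv$, which is in page $1$. If $x_{uv}$ exists, then $x_{uv}=y_v$, and no
core edge in these pages spans it. As $y_w\leq y_v$, we obtain (L3).

If one of these two tips exists, then $u\in Z$. Hence no neighbor of $w$
follows $p_v$, and $p_v\leq y_v$. No neighbor of $v$ outside $I$ precedes
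$p_w$, and $y_w\leq p_w$. Finally, $I$ precedes $y_w$ only if $p=y_w$, and
then the core of $T$ shows that $y_w$ is a hinge for $u$. This proves (L4).
\qed
\end{proof}

\begin{theorem} \label{thm:main}
Every 1-planar graph has a 7-page book embedding. It can be computed in
polynomial time from a 1-planar drawing.
\end{theorem}

\begin{proof}
Take the patch from Lemma~\ref{lem:normal}. It has a layout by
Lemma~\ref{lem:good}, and every edge of the given graph is a core edge.

The patch has linear size and is constructed in polynomial time. In
Lemma~\ref{lem:polygon}, the case and the naming of the poles are chosen
before a layout is requested, so each patch that occurs is laid out only
once. Each call of Lemma~\ref{lem:good} puts at least one core vertex on
its cycle and recurses on disjoint sets of other core vertices. Hence the
number of calls is linear. The Tutte cycles can be found in polynomial time
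by the algorithmic version of the Three Edge Lemma due to Schmid and
Schmidt \cite{ss}, and all other steps are clearly polynomial.
\qed
\end{proof}

\section{Conclusion} \label{sec:conclusion}

The maximum book thickness of 1-planar graphs lies between four and seven.
We have not determined its value, and we know no 1-planar graph that needs
five pages. Brandenburg's conjecture \cite{b23} that four pages suffice for
the 1-planar graphs with $4n-8$ edges also remains open.

The fourth page outside the Tutte cycle is used in two places: to obtain
(P4) and (P5) together when a tip is a hinge, and for the links of the cell
$T$. Both involve crossed edges at a hinge, so a different treatment of
hinges is a natural route to six pages. It would also be of interest to
compute a 7-page embedding in linear time, as is possible for ten pages.

\begin{thebibliography}{99}

\bibitem{abk}
Alam, M.J., Brandenburg, F.J., Kobourov, S.G.: On the book thickness of
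1-planar graphs. arXiv:1510.05891 (2015)

\bibitem{bbkr}
Bekos, M.A., Bruckdorfer, T., Kaufmann, M., Raftopoulou, C.N.: The book
thickness of 1-planar graphs is constant. Algorithmica \textbf{79},
444--465 (2017)

\bibitem{bdggmr}
Bekos, M.A., Da Lozzo, G., Griesbach, S., Gronemann, M., Montecchiani, F.,
Raftopoulou, C.: Book embeddings of nonplanar graphs with small faces in
few pages. arXiv:2003.07655 (2020)

\bibitem{bkkpru}
Bekos, M.A., Kaufmann, M., Klute, F., Pupyrev, S., Raftopoulou, C.,
Ueckerdt, T.: Four pages are indeed necessary for planar graphs.
J. Comput. Geom. \textbf{11}, 332--353 (2020)

\bibitem{bk}
Bernhart, F., Kainen, P.C.: The book thickness of a graph.
J. Combin. Theory Ser. B \textbf{27}, 320--331 (1979)

\bibitem{b20}
Brandenburg, F.J.: Book embeddings of $k$-map graphs.
arXiv:2012.06874 (2020)

\bibitem{b23}
Brandenburg, F.J.: Embedding 1-planar graphs in ten pages.
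arXiv:2312.15786 (2023)

\bibitem{bs}
Buss, J.F., Shor, P.W.: On the pagenumber of planar graphs.
In: Proc. STOC 1984, pp. 98--100 (1984)

\bibitem{heath}
Heath, L.S.: Embedding planar graphs in seven pages.
In: Proc. FOCS 1984, pp. 74--83 (1984)

\bibitem{onn}
Ozeki, K., Nakamoto, A., Nozawa, T.: Book embedding of graphs on the
projective plane. SIAM J. Discrete Math. \textbf{33}, 1801--1836 (2019)

\bibitem{ringel}
Ringel, G.: Ein Sechsfarbenproblem auf der Kugel.
Abh. Math. Sem. Univ. Hamburg \textbf{29}, 107--117 (1965)

\bibitem{sanders}
Sanders, D.P.: On Hamilton cycles in certain planar graphs.
J. Graph Theory \textbf{21}, 43--50 (1996)

\bibitem{ss}
Schmid, A., Schmidt, J.M.: Computing Tutte paths.
In: Proc. ICALP 2018. arXiv:1707.05994

\bibitem{ty}
Thomas, R., Yu, X.: 4-connected projective-planar graphs are Hamiltonian.
J. Combin. Theory Ser. B \textbf{62}, 114--132 (1994)

\bibitem{y89}
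Yannakakis, M.: Embedding planar graphs in four pages.
J. Comput. Syst. Sci. \textbf{38}, 36--67 (1989)

\bibitem{y20}
Yannakakis, M.: Planar graphs that need four pages.
J. Combin. Theory Ser. B \textbf{145}, 241--263 (2020)

\end{thebibliography}

\end{document}
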